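\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\avg}{avg}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\title{Intermediate convexity and the Brown--York mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this article, we show that the Shi--Tam positivity theorem for the Brown--York mass \cite{Shi-Tam} does not extend to strictly $(n-2)$-convex hypersurfaces in $\R^n$ for any $n\ge4$. In particular, it fails for two-convex hypersurfaces in $\R^4$. The counterexamples include star-shaped quartic spheres which are arbitrarily close, in the smooth topology, to a convex hypersurface. They are detected by a cubic term in the mass of a rapidly oscillating fill-in. Together with a theorem of Eichmair, Miao and Wang \cite{EMW}, this determines, in $\R^4$ and $\R^5$, all $k$ such that positivity holds for every strictly $k$-convex star-shaped hypersurface.
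\end{abstract}
\maketitle

\section{Introduction}
In this article, we study how much convexity of the reference hypersurface is needed for the positivity of the Brown--York mass. Let $\Omega\subset\R^n$ be a compact domain whose smooth boundary $\Sigma$ has positive mean curvature $H_0$. Let $g$ be another metric on $\Omega$ which induces the same metric on $\Sigma$, has nonnegative scalar curvature, and has positive boundary mean curvature $H$. Up to a normalizing constant, its Brown--York mass is
\[ m_{BY}(g)=\int_\Sigma (H_0-H)\,d\Sigma. \]
Shi and Tam \cite{Shi-Tam} proved that $m_{BY}(g)\ge0$ when $\Sigma$ is strictly convex. Eichmair, Miao and Wang \cite{EMW} extended this to star-shaped hypersurfaces of positive scalar curvature. Weaker statements hold with no convexity beyond $H_0>0$. The positive mass theorem with corners \cite{Miao,Shi-Tam} excludes the pointwise inequality $H>H_0$, and Hijazi and Montiel \cite{Hijazi-Montiel} proved that
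\[ \int_\Sigma H\,d\Sigma\le\int_\Sigma \frac{H_0^2}{H}\,d\Sigma. \]
This leaves the problem of deciding which conditions between convexity and mean convexity imply $m_{BY}\ge0$. See \cite{Gromov,Mantoulidis-Miao} for the general problem of maximizing the total mean curvature of a fill-in.

The standard conditions of this kind are $k$-convexity, $1\le k\le n-1$. The case $k=n-2$ is distinguished, because it is equivalent to the positivity of the Newton tensor
\[ T=H_0\,\mathrm{Id}-h, \]
where $h$ is the shape operator. This is the divergence-free tensor of the Minkowski formula. For $n=3$, its positivity is exactly the hypothesis of Shi and Tam. In every dimension, it follows from the hypothesis of Eichmair, Miao and Wang. We show that for $n\ge4$ it is not sufficient.

We construct scalar-flat fill-ins whose boundary mean curvature is approximately $H_0-\Delta w$, where $w$ oscillates rapidly. The leading part of their mass is
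\[ \frac12\int_\Sigma\Big[T(\nabla w,\nabla w)-\frac12\Delta w\,|\nabla w|^2\Big]d\Sigma. \]
If $T>0$, this is positive when $\Delta w$ is small. However, the positivity of $H$ only requires $\Delta w<H_0$, and in this range the two terms have the same order. The resulting criterion is Theorem \ref{criterion}. It is an analogue of Morrey's quasiconvexity condition \cite{Morrey}, and the use of localized periodic test functions comes from that theory.

With suitable test functions, we show in Theorem \ref{cubic} that the mass can be negative as soon as the two largest principal curvatures $\kappa_1\ge\kappa_2$ satisfy
\[ 0\le H_0-\kappa_1<\frac{\kappa_2^3}{9\pi^2H_0^2} \]
at one point. A second condition is given in Theorem \ref{radial}. We apply these to star-shaped quartics in Theorem \ref{quartic}, to perturbations of arbitrary strictly $(n-2)$-convex hypersurfaces in Theorem \ref{dense}, and to round tubes in Theorem \ref{tubes}. For star-shaped hypersurfaces in $\R^4$ and $\R^5$, the question of strict $k$-convexity is thereby settled for every $k$. See Corollary \ref{sharp}. We do not decide the range $(n-1)/2<k\le n-3$, which is nonempty for $n\ge6$, nor whether star-shapedness can be removed from \cite{EMW}.

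\section{The Newton tensor and the total mean curvature}
In this section, we fix the notation and derive a formula for the total mean curvature of a metric which is modified near the boundary.

Throughout, $\Omega\subset\R^n$ is a compact connected domain with smooth boundary $\Sigma$, and $n\ge4$. The principal curvatures $\kappa_1\ge\dots\ge\kappa_{n-1}$ of $\Sigma$ are taken with the sign which makes them positive for a ball.

\begin{definition}
The hypersurface $\Sigma$ is strictly $k$-convex if the sum of any $k$ of its principal curvatures is positive at every point. A smooth metric $g$ on $\Omega$ is admissible if it induces the Euclidean boundary metric $\sigma$ on $\Sigma$, its scalar curvature is nonnegative, and the mean curvature of $\Sigma$ with respect to $g$ is positive.
\end{definition}

The eigenvalues of $T$ are $H_0-\kappa_i$. Hence $\Sigma$ is strictly $(n-2)$-convex if and only if $H_0>\kappa_1$. Strict $k$-convexity implies strict $(k+1)$-convexity, and in particular $H_0>0$.

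Near $\Sigma$, write the Euclidean metric as $dt^2+\sigma_t$ on $\Sigma\times[-\ell,0]$, where $t$ is the signed distance. Let $h$, $H_t$, $T$ and $d\Sigma_t$ be the shape operator, mean curvature, Newton tensor and volume element of the slice $\Sigma_t$. The symbols $\nabla$, $\dv$, $\Delta$ and $\Ric$ refer to $\sigma_t$. For a symmetric endomorphism $A$, set
\[ Q(A)=(\tr A)^2-|A|^2. \]
By the Gauss and Codazzi equations, the scalar curvature of $\sigma_t$ is $Q(h)$, and $\dv T=0$. If $\beta$ is a gradient vector field on $\Sigma_t$ and $B=\nabla\beta$, then
\begin{equation}\label{divergences}
\begin{split}
Q(h-B)&=Q(h)-2\langle T,B\rangle+Q(B),\\
\langle T,B\rangle&=\dv(T\beta),\\
Q(B)&=\dv\big((\dv\beta)\beta-B\beta\big)+\Ric(\beta,\beta).
\end{split}
\end{equation}

We keep the metrics $\sigma_t$ fixed and change only the lapse and the shift.

\begin{lemma}\label{collar}
Let $N$ be a positive function on the collar and let $\beta$ be a gradient vector field on each slice. Suppose that $N=1$ and $\beta=0$ near $t=-\ell$. Extend
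\begin{equation}\label{metric}
g=N^2dt^2+(\sigma_t)_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)
\end{equation}
to $\Omega$ by the Euclidean metric. The mean curvature of $\Sigma_t$ with respect to $g$ is $H=N^{-1}(H_t-\dv\beta)$, and the scalar curvature $R$ of $g$ satisfies
\begin{equation}\label{scalar}
NR=NQ(h)+N^{-1}Q(h-B)-2(\partial_t+H_t)H+2\dv(H\beta)-2\Delta N.
\end{equation}
Moreover,
\begin{equation}\label{action}
\begin{split}
&\int_\Omega R\,dV_g+2\int_\Sigma(H-H_0)\,d\Sigma\\
=&\int_{-\ell}^0\int_{\Sigma_t}\big[NQ(h)+N^{-1}Q(h-B)-2Q(h)\big]d\Sigma_t\,dt.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The unit normal of $\Sigma_t$ is $\nu=N^{-1}(\partial_t-\beta)$, and its shape operator is $K=N^{-1}(h-B)$. The Gauss equation and the variation formula for the mean curvature read
\[
R=Q(h)-Q(K)+2\Ric_g(\nu,\nu),\qquad
(\partial_t-\beta)H=-\Delta N-N\big(|K|^2+\Ric_g(\nu,\nu)\big).
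\]
Eliminating $\Ric_g(\nu,\nu)$, we get
\[ NR=NQ(h)+NQ(K)-2\big[NH^2+(\partial_t-\beta)H\big]-2\Delta N. \]
Since $NH=H_t-\dv\beta$, the bracket equals $(\partial_t+H_t)H-\dv(H\beta)$. This proves \eqref{scalar}. We integrate \eqref{scalar}, using $dV_g=N\,d\Sigma_t\,dt$ and $\partial_t(d\Sigma_t)=H_t\,d\Sigma_t$. Subtracting the same identity for $N=1$ and $\beta=0$ gives \eqref{action}.
\end{proof}

\section{Oscillating fill-ins and the Brown--York mass}
In this section, we reduce the construction of fill-ins with negative mass to an inequality for periodic functions.

Given $p\in\Sigma$, identify $T_p\Sigma$ with $\R^{n-1}$ so that the $i$-th coordinate axis is a principal direction for $\kappa_i$. For a smooth function $v$ on $\R^{n-1}$ which is periodic with respect to some lattice, define
\begin{equation}\label{energy}
E_p(v)=\avg\Big[\sum_{i=1}^{n-1}(H_0-\kappa_i)(p)\,v_i^2-\frac12\Delta v\,|Dv|^2\Big].
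\end{equation}
Here the derivatives of $v$ are Euclidean, and $\avg$ is the average over a period cell.

\begin{theorem}\label{criterion}
Suppose that $H_0>0$ on $\Sigma$, and that there are a point $p\in\Sigma$ and a smooth periodic function $v$ such that
\[ \Delta v\le H_0(p),\qquad E_p(v)<0. \]
Then $\Omega$ carries admissible scalar-flat metrics with negative Brown--York mass. They can be chosen arbitrarily close to the Euclidean metric in $C^0$.
\end{theorem}
\begin{proof}
Multiplying $v$ by a constant slightly less than $1$, we may assume that $\Delta v<H_0(p)$. Write $E_p(v)=a-b$, where $a=\avg T_p(Dv,Dv)$ and $b=\frac12\avg(\Delta v|Dv|^2)$. Choose a smooth function $0\le\eta\le1$, compactly supported in the unit ball of $\R^{n-1}$, which equals $1$ on so large a part of the ball that
\begin{equation}\label{negative}
e:=a\int\eta^2-b\int\eta^3<0.
\end{equation}
Let $x$ be normal coordinates on $\Sigma$ at $p$. For small $\ell$, let $\chi(t)$ be a smooth nondecreasing function which equals $0$ near $-\ell$ and $1$ near $0$. For large $\lambda$, set
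\[
w=\lambda^{-2}\eta(x/\ell)\,v(\lambda x),\qquad
\beta=\chi\nabla w,\qquad
N=1+\chi'w-\frac12|\beta|^2,
\]
and let $g$ be the metric \eqref{metric}. It induces $\sigma$ on $\Sigma$, and it is Euclidean outside the set $U=\{|x|\le\ell,\ -\ell\le t\le0\}$.

We first fix $\ell$ and then let $\lambda\to\infty$. The constants in $O(\cdot)$ may depend on $\ell$. The letter $C$ denotes constants independent of both $\ell$ and $\lambda$, and the estimates hold for $\lambda$ large depending on $\ell$. We have $\mathrm{Vol}(U)\le C\ell^n$ and
\begin{equation}\label{jets}
\partial_iw=\lambda^{-1}\eta(x/\ell)v_i(\lambda x)+O(\lambda^{-2}),\qquad
\nabla_i\nabla_jw=\eta(x/\ell)v_{ij}(\lambda x)+O(\lambda^{-1}).
\end{equation}
Thus $|\beta|\le C\lambda^{-1}$, $|B|\le C$ and $N=1+O(\lambda^{-2})$. As $\lambda\to\infty$, the metrics $g$ are bounded in $C^1$ and converge uniformly to the Euclidean metric. Since $0\le\eta\le1$, $H_0>0$ and $\Delta v<H_0(p)$, there is $c>0$ such that, for all small $\ell$ and large $\lambda$,
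\begin{equation}\label{meanconvex}
H=N^{-1}(H_0-\Delta w)\ge c\qquad\text{on }\Sigma.
\end{equation}

\smallskip\noindent\emph{The scalar curvature.}
Write $H=H_t-\dv\beta+r$, where $r=(N^{-1}-1)(H_t-\dv\beta)$. Both $r$ and $\partial_tr$ are $O(\lambda^{-2})$. Since $\nabla r=O(\lambda^{-1})$, we also have $\dv(r\beta)=O(\lambda^{-2})$. Next,
\[
(\partial_t+H_t)\dv\beta=\dv\big((\partial_t+H_t)\beta\big),\quad
\partial_t\beta=\chi'\nabla w-2h\beta,\quad
\nabla N=\chi'\nabla w-B\beta,
\]
and $(\partial_t+H_t)H_t=Q(h)$. By \eqref{divergences}, the terms of \eqref{scalar} are therefore, modulo $O(\lambda^{-2})$,
\[
\begin{split}
NQ(h)+N^{-1}Q(h-B)&\equiv2Q(h)+\dv\big(-2T\beta+(\dv\beta)\beta-B\beta\big),\\
-2(\partial_t+H_t)H&\equiv-2Q(h)+\dv\big(2\chi'\nabla w-4h\beta+2H_t\beta\big),\\
2\dv(H\beta)&\equiv\dv\big(2H_t\beta-2(\dv\beta)\beta\big),\\
-2\Delta N&\equiv\dv\big(-2\chi'\nabla w+2B\beta\big).
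\end{split}
\]
The terms containing $\chi'$ cancel, and we obtain
\begin{equation}\label{Rdiv}
NR=\dv Y+O(\lambda^{-2}),\qquad Y=2T\beta-(\dv\beta)\beta+B\beta.
\end{equation}
The field $Y$ is tangent to the slices, is supported in $U$, and satisfies $|Y|\le C\lambda^{-1}$. By \eqref{divergences},
\[ \dv Y=2\langle T,B\rangle-Q(B)+\Ric(\beta,\beta), \]
so $|R|\le C$. Integration by parts on the slices and the Poincar\'e inequality show that, for every $\varphi\in H^1_0(\Omega)$,
\begin{equation}\label{weak}
\Big|\int_\Omega R\varphi\,dV_g\Big|\le C\lambda^{-1}\ell^{n/2}\|d\varphi\|_{L^2},\qquad
\Big|\int_\Omega R\varphi^2dV_g\Big|\le C\lambda^{-1}\|d\varphi\|^2_{L^2}.
\end{equation}

\smallskip\noindent\emph{The integral \eqref{action}.}
Denote its value by $I$. The integrand on the right hand side is
\[
-2\langle T,B\rangle+Q(B)+(N-1)\big[2\langle T,B\rangle-Q(B)\big]+O(\lambda^{-4}).
\]
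By \eqref{divergences}, the first term integrates to zero on each slice, and the second has the same integral as $\Ric(\beta,\beta)$. This term and the part $-\frac12|\beta|^2$ of $N-1$ contribute at most $C\lambda^{-2}\ell^n$ to $|I|$. For the remaining part $\chi'w$, we use \eqref{divergences} again to get
\[
\begin{split}
\int_{\Sigma_t}w\langle T,\nabla^2w\rangle&=-\int_{\Sigma_t}T(\nabla w,\nabla w),\\
\int_{\Sigma_t}wQ(\nabla^2w)&=-\frac32\int_{\Sigma_t}\Delta w|\nabla w|^2+\int_{\Sigma_t}w\Ric(\nabla w,\nabla w).
\end{split}
\]
The last integral is $O(\lambda^{-4})$. Hence
\[
I\ge-\int_{-\ell}^0\chi'\int_{\Sigma_t}\Big[2\chi\,T(\nabla w,\nabla w)-\frac32\chi^2\Delta w|\nabla w|^2\Big]d\Sigma_t\,dt-C\lambda^{-2}\ell^n.
\]
On $U$, the components of $\sigma_t$ and $T$ differ from their values at $p$ by at most $C\ell$. We insert \eqref{jets} and use the weak convergence of $f(\lambda x)$ to $\avg f$ for continuous periodic $f$. Since $\chi'\ge0$, $\int2\chi\chi'\,dt=1$ and $\int\frac32\chi^2\chi'\,dt=\frac12$, it follows that
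\begin{equation}\label{gain}
\liminf_{\lambda\to\infty}\lambda^2I\ge-e\,\ell^{n-1}-C\ell^n.
\end{equation}

\smallskip\noindent\emph{The conformal correction.}
Let $c_n=4(n-1)/(n-2)$. By the second estimate in \eqref{weak}, the operator $-c_n\Delta_g+R$ is uniformly coercive on $H^1_0(\Omega)$ for large $\lambda$. Let $\varphi$ be the smooth solution of
\[ -c_n\Delta_g\varphi+R\varphi=-R\quad\text{in }\Omega,\qquad\varphi=0\quad\text{on }\Sigma. \]
Testing the equation with $\varphi$ and using \eqref{weak}, we get
\begin{equation}\label{loss}
\|d\varphi\|_{L^2}\le C\lambda^{-1}\ell^{n/2},\qquad
\Big|\int_\Omega R\varphi\,dV_g\Big|\le C\lambda^{-2}\ell^n.
\end{equation}
For fixed $\ell$, the metrics $g$ are bounded in $C^1$ and the functions $R$ are bounded. The elliptic $L^q$ estimates therefore bound $\varphi$ in $W^{2,q}(\Omega)$, for a fixed $q>n$, independently of $\lambda$. By compactness and \eqref{loss}, $\varphi\to0$ in $C^1(\Omega)$.

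Consequently, $\hat g=(1+\varphi)^{4/(n-2)}g$ is a smooth scalar-flat metric for large $\lambda$. It induces $\sigma$ on $\Sigma$ and converges uniformly to the Euclidean metric. Its boundary mean curvature
\[ \hat H=H+\frac{c_n}2\,\partial_\nu\varphi \]
is positive by \eqref{meanconvex}. The divergence theorem gives
\[
-2m_{BY}(\hat g)=2\int_\Sigma(H-H_0)\,d\Sigma+\int_\Omega R(1+\varphi)\,dV_g=I+\int_\Omega R\varphi\,dV_g.
\]
From \eqref{gain} and \eqref{loss}, we conclude that
\[ \limsup_{\lambda\to\infty}2\lambda^2m_{BY}(\hat g)\le\ell^{n-1}(e+C\ell). \]
By \eqref{negative}, this is negative if $\ell$ was chosen small enough.
\end{proof}

\section{Negative mass and the principal curvatures}
In this section, we apply Theorem \ref{criterion} to two families of test functions. The first depends on two variables. For such functions the cubic term can be rearranged by a divergence identity, of the type used by Jin and Kohn \cite{Jin-Kohn} for the energy of folds.

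\begin{lemma}\label{twovariables}
If $v$ depends only on $x=x_1$ and $y=x_2$, then
\begin{equation}\label{planar}
E_p(v)=\avg\big[(H_0-\kappa_1)v_x^2+(H_0-\kappa_2-\Delta v)v_y^2\big],
\end{equation}
where the curvatures are evaluated at $p$.
\end{lemma}
\begin{proof}
We have
\[
\Delta v\,(v_x^2-v_y^2)=\partial_x\Big(\frac13v_x^3-v_xv_y^2\Big)+\partial_y\Big(v_x^2v_y-\frac13v_y^3\Big).
\]
Hence $\frac12\avg(\Delta v|Dv|^2)=\avg(\Delta v\,v_y^2)$, and \eqref{planar} follows from \eqref{energy}.
\end{proof}

When $H_0-\kappa_1$ is small, an oscillation in $x$ contributes little to \eqref{planar}. We use such an oscillation to bring $\Delta v$ close to $H_0$ on most of the period cell. If $\kappa_2>0$, the coefficient of $v_y^2$ is then negative there.

\begin{theorem}\label{cubic}
Suppose that $H_0>0$ on $\Sigma$ and that, at some point $p$,
\begin{equation}\label{cubiccondition}
0\le H_0-\kappa_1<\frac{\kappa_2^3}{9\pi^2H_0^2}.
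\end{equation}
Then $\Omega$ carries an admissible scalar-flat metric with negative Brown--York mass.
\end{theorem}
\begin{proof}
After scaling, $H_0(p)=1$. Put $\tau=1-\kappa_1(p)$ and $\kappa=\kappa_2(p)$. By \eqref{cubiccondition}, we have $\tau\ge0$ and $0<\kappa\le1$. Define
\[
v=\Big(1-\frac{2\kappa}3\Big)\frac{x^2-x}2+\frac{\kappa}{3\pi^2}\sin\pi x\,\cos\pi y\qquad\text{for }0\le x\le1,
\]
and extend $v$ with period $1$ in $x$. Both $v$ and $v_y$ are Lipschitz, and $v_y$ vanishes on the lines $x\in\mathbb Z$. For $0<x<1$,
\[ \Delta v=1-\frac{2\kappa}3(1+\sin\pi x\,\cos\pi y)\le1. \]
Across the lines $x\in\mathbb Z$, the derivative $v_x$ jumps by
\[ -\Big(1-\frac{2\kappa}3\Big)+\frac{2\kappa}{3\pi}\cos\pi y\le-\frac13+\frac2{3\pi}<0. \]
Thus $\Delta v$ is a measure, and $\Delta v\le1$ in the sense of distributions.

Let $v_\delta$ be the standard mollifications of $v$. They are smooth and periodic, and $\Delta v_\delta\le1$. As $\delta\to0$, we have $Dv_\delta\to Dv$ in $L^2$, $(v_\delta)_y\to v_y$ uniformly, and $\Delta v_\delta\to\Delta v$ weakly as measures of bounded mass. We can therefore pass to the limit in \eqref{planar}. The singular part of $\Delta v$ does not contribute, because $v_y$ vanishes on its support. We compute
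\[
\avg v_x^2=\frac1{12}\Big(1-\frac{2\kappa}3\Big)^2+\frac{\kappa^2}{36\pi^2}\le\frac1{12}
\]
and, since $\cos\pi y\,\sin^2\pi y$ has average zero,
\[
\avg\big[(1-\kappa-\Delta v)v_y^2\big]=-\frac\kappa3\avg v_y^2=-\frac{\kappa^3}{108\pi^2}.
\]
It follows that
\[ \lim_{\delta\to0}E_p(v_\delta)\le\frac1{12}\Big(\tau-\frac{\kappa^3}{9\pi^2}\Big)<0, \]
and Theorem \ref{criterion} applies.
\end{proof}

Radial test functions give a better condition when several principal curvatures are large.

\begin{theorem}\label{radial}
Suppose that $H_0>0$ on $\Sigma$ and that, at some point $p$ and for some $2\le d\le n-1$,
\[ \kappa_1+\dots+\kappa_d>\frac{2d+1}3H_0. \]
Then $\Omega$ carries an admissible scalar-flat metric with negative Brown--York mass.
\end{theorem}
\begin{proof}
Assume again that $H_0(p)=1$. Let $s=(x_1^2+\dots+x_d^2)^{1/2}$. Let $\psi(s)$ be a smooth nonincreasing function which equals $1$ near $0$ and vanishes for $s\ge1$. Define $v=v(s)$ by $v'=s\psi/d$ and $v=0$ for $s\ge1$, and extend it periodically from the cube $[-2,2]^d$. Then $\Delta v=\psi+s\psi'/d\le1$. Integrating by parts in $s$, we get
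\[
\int_{s\le1}\Delta v\,|Dv|^2=\frac{2(d-1)}3\int_{s\le1}\frac{(v')^3}s=\frac{2(d-1)}{3d}\int_{s\le1}\psi\,|Dv|^2.
\]
As $\psi$ tends to the characteristic function of $[0,1)$,
\[
\frac{E_p(v)}{\avg|Dv|^2}\longrightarrow1-\frac{\kappa_1+\dots+\kappa_d}d-\frac{d-1}{3d}<0.
\]
We conclude by Theorem \ref{criterion}.
\end{proof}

\section{Brown--York mass with reference to star-shaped hypersurfaces}
We now exhibit strictly $(n-2)$-convex hypersurfaces which satisfy \eqref{cubiccondition}. Write points of $\R^n$ as $(z,y)\in\R^2\times\R^{n-2}$.

\begin{theorem}\label{quartic}
Let $n\ge4$, $0<\varepsilon\le\frac15$ and $\delta=\varepsilon^3/(100n)$. The boundary of
\[
\Omega_\varepsilon=\big\{|z|^2+|y|^4+\varepsilon(y_1^2-y_2^2)+\delta|y|^2\le1\big\}
\]
is a smooth, star-shaped, strictly $(n-2)$-convex sphere, and $\Omega_\varepsilon$ carries an admissible scalar-flat metric with negative Brown--York mass. As $\varepsilon\to0$, the boundary converges smoothly to the convex hypersurface $|z|^2+|y|^4=1$.
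\end{theorem}
\begin{proof}
Let $\Phi$ be the defining polynomial and let $X$ be the position vector. On $\{\Phi=1\}$, we have $X\cdot D\Phi=2+2|y|^4>0$. Since $\Phi(0)=0$ and $\Phi\to\infty$ at infinity, this level set is a smooth radial graph over the unit sphere. It depends smoothly on $\varepsilon\in[0,\frac15]$.

The Hessian of $\Phi$ is the direct sum of $2\,\mathrm{Id}$ on $\R^2$ and
\[ M=(4|y|^2+2\delta)\,\mathrm{Id}+8\,y\otimes y+2\varepsilon\,\mathrm{diag}(1,-1,0,\dots,0) \]
on $\R^{n-2}$. If $|y|^2\ge\varepsilon/2$, it is positive definite. If $|y|^2\le\varepsilon/2$, the eigenvalues of $M$ are at most $8\varepsilon+2\delta<2$. The sum of the $n-2$ smallest eigenvalues of $D^2\Phi$ is then
\[ \tr M=4n|y|^2+2(n-2)\delta>0. \]
In both cases, $D^2\Phi$ has positive trace on every $(n-2)$-dimensional subspace. The second fundamental form of the boundary is the restriction of $D^2\Phi/|D\Phi|$, so the boundary is strictly $(n-2)$-convex.

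At a boundary point with $y=0$, the principal curvatures are $1$, $\delta+\varepsilon$, $\delta-\varepsilon$, and $\delta$ with multiplicity $n-4$. There $H_0=1+(n-2)\delta<1.001$, and
\[
0<H_0-\kappa_1=(n-2)\delta<\frac{\varepsilon^3}{100}<\frac{\kappa_2^3}{9\pi^2H_0^2}.
\]
Theorem \ref{cubic} provides the required metric.
\end{proof}

For the opposite direction, we use the following case of the theorem of Eichmair, Miao and Wang \cite{EMW}: if $\Sigma=\partial\Omega$ is star-shaped and has positive mean curvature and positive scalar curvature, then every admissible metric on $\Omega$ has $m_{BY}\ge0$.

\begin{corollary}\label{sharp}
Let $n\ge4$ and $1\le k\le n-1$. Consider the assertion that $m_{BY}\ge0$ for all admissible metrics on all domains in $\R^n$ with star-shaped, strictly $k$-convex boundary. It is true if $2k\le n-1$ and false if $k\ge n-2$. In particular, for $n=4$ and $n=5$, it is true if and only if $k\le n-3$.
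\end{corollary}
\begin{proof}
For $k\ge n-2$, Theorem \ref{quartic} gives counterexamples. Suppose that $2k\le n-1$. The sum of
\[ \Big(\sum_{i\in J}\kappa_i\Big)\Big(\sum_{i\in J'}\kappa_i\Big) \]
over all pairs of disjoint $k$-element sets $J,J'\subset\{1,\dots,n-1\}$ is a positive multiple of $\sum_{i<j}\kappa_i\kappa_j$. A strictly $k$-convex hypersurface therefore has positive scalar curvature, and \cite{EMW} applies.
\end{proof}

\section{Brown--York mass with reference to other hypersurfaces}
Condition \eqref{cubiccondition} involves a single point, so it can be arranged by a local modification. In particular, counterexamples occur in every isotopy class which contains a strictly $(n-2)$-convex hypersurface.

\begin{theorem}\label{dense}
Let $n\ge4$ and let $\Omega\subset\R^n$ have strictly $(n-2)$-convex boundary. Then $\Omega$ is a $C^1$ limit of domains which have strictly $(n-2)$-convex boundary and carry admissible scalar-flat metrics with negative Brown--York mass.
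\end{theorem}
\begin{proof}
The symmetric $(n-1)\times(n-1)$ matrices $A$ with $(\tr A)\,\mathrm{Id}-A>0$ form an open convex cone $\mathcal K$. The proof of Theorem \ref{quartic} gives a matrix $A_1\in\mathcal K$ whose eigenvalues satisfy \eqref{cubiccondition}. Near a boundary point, write $\Omega=\{x_n\le-u(x)\}$, where $x\in\R^{n-1}$, $u(0)=0$ and $Du(0)=0$. Then $A_0=D^2u(0)\in\mathcal K$.

Fix a smooth function $0\le\zeta\le1$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For small $\varepsilon>0$, put $\zeta_\varepsilon(x)=\zeta(\log|x|/\log\varepsilon)$, with $\zeta_\varepsilon(0)=1$. This function is smooth, vanishes for $|x|\ge\varepsilon$, and satisfies
\[ |x||D\zeta_\varepsilon|+|x|^2|D^2\zeta_\varepsilon|\le\frac C{|\log\varepsilon|}. \]
Replace $u$ by
\[ u_\varepsilon=u+\frac12\zeta_\varepsilon\,\langle(A_1-A_0)x,x\rangle. \]
Then $u_\varepsilon\to u$ in $C^1$. On $|x|\le\varepsilon$, the shape operator of the new boundary is
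\[ (1-\zeta_\varepsilon)A_0+\zeta_\varepsilon A_1+o(1) \]
uniformly as $\varepsilon\to0$. The segment from $A_0$ to $A_1$ is a compact subset of $\mathcal K$, so the new boundary is strictly $(n-2)$-convex for small $\varepsilon$. Its shape operator at $x=0$ is $A_1$, and Theorem \ref{cubic} applies.
\end{proof}

Finally, the mass can be negative for round tubes with no perturbation.

\begin{theorem}\label{tubes}
Let $n\ge4$ and let $\Omega\subset\R^n$ be the closed $r$-neighborhood of a round circle of radius $\rho>r$. Suppose that
\[ \frac{(n-3)(2n-4)}{2n-3}<\frac r{\rho-r}<n-3. \]
For $n=4$, this means $\frac49<\frac r\rho<\frac12$. Then $\partial\Omega$ is strictly $(n-2)$-convex, and $\Omega$ carries an admissible scalar-flat metric with negative Brown--York mass.
\end{theorem}
\begin{proof}
Scale so that $r=1$, and put $s=r/(\rho-r)$. At each point, $n-2$ of the principal curvatures equal $1$. The remaining one lies in $[-s,1)$ and equals $-s$ on the inner circle. Hence $H_0-\kappa_1\ge n-3-s>0$ everywhere.

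On the inner circle, $H_0=n-2-s$. The hypothesis of Theorem \ref{radial} with $d=n-2$ becomes
\[ 3(n-2)>(2n-3)(n-2-s), \]
which is equivalent to the assumed lower bound for $s$.
\end{proof}

\end{document}
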